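\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctf}{c^{\rm TF}}

\title[The maximal charge of a star]{The maximal charge of a star in many-body quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study electrons and protons, all of them quantum fermions, interacting through Coulomb and Newtonian gravitational forces. We show that a ground state of charge $Q$ and mass $M$ exists only if $-Gm_eM/e-C\le Q\le Gm_pM/e+C$, with $C$ independent of the particle numbers. A ground state does exist whenever these inequalities hold with $C=0$. Thus the bounds found by Hund and Kiessling in classical and Thomas--Fermi models hold in Schr\"odinger theory up to a bounded number of particles. The proof combines exponential confinement of the protons with a multiscale screening estimate for the electrons.
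\end{abstract}

\maketitle

\section{Introduction}

How much electric charge can a star carry? It has been known since Rosseland \cite{Ros} that gravity makes stars slightly non-neutral, and a balance of forces suggests an answer. A body of mass $M$ and charge $Q$ repels neither a distant electron nor a distant proton precisely when
\begin{equation}\label{eq:HK}
-\frac{Gm_e}{e}M\le Q\le\frac{Gm_p}{e}M .
\end{equation}
For one solar mass this is the range from about $-0.1$ to $150$ coulomb \cite{KNY}. Hund and Kiessling derived \eqref{eq:HK} for classical point particles and for two-fluid models of Thomas--Fermi type \cite{HK1,HK2}; see also \cite{Hund}. To our knowledge it has remained open whether \eqref{eq:HK} is correct for the many-body Schr\"odinger operator, even to leading order in the number of particles. The many-body results on stars in \cite{LL,HNT,LY} concern the energy and the bulk density. In this paper we show that \eqref{eq:HK} is correct up to an error of order one.

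The Hamiltonian of $N$ electrons and $K$ protons is
$$
H=\sum_{j=1}^N\frac{-\Delta_{x_j}}{2m_e}+\sum_{k=1}^K\frac{-\Delta_{y_k}}{2m_p}
+\sum_{i<j}\frac{a}{|x_i-x_j|}+\sum_{k<l}\frac{b}{|y_k-y_l|}-\sum_{j,k}\frac{c}{|x_j-y_k|},
$$
acting on $\bigwedge^NL^2(\R^3;\mathbb C^2)\otimes\bigwedge^KL^2(\R^3;\mathbb C^2)$, where
$$
a=e^2-Gm_e^2,\qquad b=e^2-Gm_p^2,\qquad c=e^2+Gm_em_p .
$$
We assume that $G,a,b>0$. Gravity enters through the strict inequality
$$
c^2-ab=Ge^2(m_e+m_p)^2>0 .
$$
Let $E(N,K)$ be the bottom of the spectrum of $H$. We say that $(N,K)$ \emph{has a ground state} if $E(N,K)$ is an eigenvalue after the center of mass motion has been removed. Eigenvalues at the edge of the essential spectrum are allowed. With $Q=e(K-N)$ and $M=m_eN+m_pK$, condition \eqref{eq:HK} reads $aN\le cK$ and $bK\le cN$.

\begin{theorem}[Charge bound]\label{thm:main}
There is a constant $C$, depending only on $e,G,m_e,m_p$, such that every $(N,K)$ with a ground state satisfies
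$$
aN\le cK+C\qquad\text{and}\qquad bK\le cN+C .
$$
Moreover, $E(N,K)=E(N-1,K)$ if the first inequality fails, and $E(N,K)=E(N,K-1)$ if the second one fails.
\end{theorem}

The converse is much easier and follows the lines of Zhislin's theorem \cite{Zhi}.

\begin{theorem}[Binding]\label{thm:bind}
If $N,K\ge1$, $aN\le cK$ and $bK\le cN$, then $(N,K)$ has a ground state.
\end{theorem}

In particular, the largest and the smallest number of electrons in a star with $K$ protons are $(c/a)K+O(1)$ and $(b/c)K+O(1)$ as $K\to\infty$.

Theorem \ref{thm:main} is the gravitational counterpart of the ionization conjecture for atoms. For a clamped nucleus of charge $Z$, Lieb proved that fewer than $2Z+1$ electrons are bound \cite{Lieb84}, and Lieb, Sigal, Simon and Thirring obtained $Z+o(Z)$ \cite{LSST}. The bound $Z+C$ was proved in Hartree--Fock theory by Solovej \cite{Sol}, and recently in Schr\"odinger theory in \cite{OAI}. The latter work treats $K$ clamped nuclei with an error $CK$. For a star such an error is as large as the main term, and the nuclei are dynamical and spread out in a way that is not known in advance.

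Our proof has two parts. We first show that in a star with an excess of electrons \emph{all} protons lie within a distance $CK^{-1/3}$ of each other, except with exponentially small probability. The reason is that gravity binds each proton with an energy of order $K^{4/3}$. We then treat the protons as a small nucleus with arbitrary internal dynamics, and propagate a lower bound on the screened potential from the scale $K^{-1/3}$ to the scale $1$.

The induction over scales goes back to \cite{Sol}, and its many-body form is due to \cite{OAI}. From \cite{OAI} we take the comparison with the minimal energy over all electron numbers, the conditional states left after removing electrons, the noisy observation of positions, and the outward propagation of a subsolution by conditional averaging. Since our setting is different, we prove all the estimates that we use. Our version needs no sharp semiclassical constant outside the core, and it applies to states that are not eigenfunctions. The latter point matters because we cut off the protons. The initial bound $N\le CK$ comes from averaging binding inequalities over half-spaces, a technique of Frank, Killip and Nam \cite{FKN} and of Frank, Nam and Van Den Bosch \cite{FNV}.

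We close with two comments on the scope of the result.
\begin{enumerate}
\item We do not estimate how $C$ depends on $G$, and our proof is not uniform as $G\to0$. Theorem \ref{thm:main} describes the non-relativistic model at fixed coupling constants. It does not give a numerical error bound for an actual white dwarf.
\item We do not use uniqueness or spherical symmetry of the limiting Thomas--Fermi star.
\end{enumerate}

\emph{Convention.} By scaling we take $a=2m_e=1$. The proton kinetic energy is then $-\kappa\Delta$ with $\kappa=m_e/m_p$, and $c^2>b$. Since $\kappa>0$ is arbitrary, the two species can be interchanged, and it suffices to prove the statements about the first inequality, $N\le Z+C$ with $Z=cK$. The case $K=0$ is trivial, so we assume $K\ge1$. Constants $C$ may depend on $\kappa,b,c$. We fix a radial $0\le g\in C_c^\infty(B_1)$ with $\int g^2=1$ and put $\eta_s=s^{-3}g(\cdot/s)^2$. We write $U_f=f*|x|^{-1}$ and $D(f)=\frac12\int fU_f$.

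\section{Localization and a priori bounds}

A \emph{state} is a normalized, possibly mixed, state with fixed particle numbers and finite kinetic energy $T$. The symbols $\E$ and $\Prob$ refer to the distribution of the positions, and $\|f\|=(\E f^2)^{1/2}$ for random variables. We denote by $n(\Omega)$ the number of electrons in $\Omega$ and set
$$
V(x)=\sum_k\frac{c}{|x-y_k|},\qquad U(x)=\sum_j\frac1{|x-x_j|},\qquad\varphi=V-U .
$$
We use the following standard facts.

\emph{Clusters.} We have $E(N,0)=E(0,K)=0$ and
\begin{equation}\label{eq:sub}
E(N+N',K+K')\le E(N,K)+E(N',K').
\end{equation}
By the HVZ theorem \cite[Section XIII.5]{RS}, a system has a ground state if \eqref{eq:sub} is strict for all of its nontrivial splittings. Hence every $(N,K)$ is a sum of clusters $(N_i,K_i)$, each a single particle or a system with a ground state, such that $E(N,K)=\sum_iE(N_i,K_i)$.

\emph{Kinetic energy.} The Lieb--Thirring inequality \cite{LT} says that the density $\rho$ of a one-body density matrix $0\le\gamma\le1$ satisfies $\int\rho^{5/3}\le C\operatorname{Tr}(-\Delta\gamma)$. Let $z_1,\dots,z_m$, $m=N+K$, be all the positions. H\"older's inequality, applied with one particle frozen in the case of the pair sum, gives
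\begin{equation}\label{eq:LT}
\E\sum_{|x_j-y|\le s}\frac1{|x_j-y|}\le Cs^{1/5}T^{3/5},\qquad
\E\sum_{i<j}\frac1{|z_i-z_j|^p}\le Cm^{2-5p/6}T^{p/2}
\end{equation}
for $y\in\R^3$ and $p\in\{1,11/10\}$. Consequently,
\begin{equation}\label{eq:T}
T\le2\langle H\rangle+Cm^{7/3}.
\end{equation}

\emph{Trial states.} Let $\ctf=\frac35(3\pi^2)^{2/3}$. For compactly supported $0\le\rho\in L^{5/3}$, coherent states give $0\le\gamma\le1$ with density $\rho*\eta_s$ and $\operatorname{Tr}(-\Delta\gamma)\le\ctf\int\rho^{5/3}+Cs^{-2}\int\rho$ \cite[Section V]{Lieb81}. The associated quasi-free state has Coulomb repulsion at most $D(\rho*\eta_s)$. If $\int\rho$ is an integer, there is also a state with fixed particle number and these properties \cite{LiebVP}.

\emph{Ground states.} We regard a ground state $\Psi$ as a translation invariant function. Let $Y=K^{-1}\sum_ky_k$, and let $\Psi_\lambda$ be the normalized multiple of $\eta_\lambda(Y)^{1/2}\Psi$. In $\Psi_\lambda$ the variable $Y$ has density $\eta_\lambda$ and is independent of the relative coordinates, whose distribution does not depend on $\lambda$. For a bounded, real, translation invariant Lipschitz function $F$ of the positions, the eigenvalue equation gives
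\begin{equation}\label{eq:gs}
\langle F\Psi_\lambda,(H-E(N,K))F\Psi_\lambda\rangle\le C\,\E|\nabla F|^2+CK^{-1}\lambda^{-2}\,\E F^2 .
\end{equation}

\begin{lemma}\label{lem:rough}
There is a constant $C_*$ such that $N\le C_*K$ whenever $(N,K)$ has a ground state.
\end{lemma}

\begin{proof}
Let $e_{ij}\in\{1,b,-c\}$ be the coupling between $z_i$ and $z_j$. Choose Lipschitz functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $(-\infty,0]$ and $\chi_1=0$ on $[1,\infty)$. For $\nu\in\mathbb S^2$, $t\in\R$ and $s>0$, put
$$
t_i=\frac{\nu\cdot(z_i-Y)-t}{s},\qquad p_i=\chi_1(t_i)^2,\qquad J_I=\prod_{i\in I}\chi_1(t_i)\prod_{i\notin I}\chi_2(t_i).
$$
By \eqref{eq:sub}, on $J_I\Psi_\lambda$ the operator $H-E(N,K)$ is bounded below by the interaction between $I$ and its complement. We sum \eqref{eq:gs} with $F=J_I$ over all $I$ and let $\lambda\to\infty$. This yields
$$
\E\sum_{i<j}e_{ij}\frac{p_i+p_j-2p_ip_j}{|z_i-z_j|}\le Cs^{-2}\,\E\,\#\{i:0\le t_i\le1\}.
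$$
The $t$-integral of $p_i+p_j-2p_ip_j$ is $|\nu\cdot(z_i-z_j)|+O(s)$, and the $\nu$-average of $|\nu\cdot z|$ is $|z|/2$. With \eqref{eq:LT} and \eqref{eq:T} we obtain $\sum_{i<j}e_{ij}\le Cm/s+Csm^{7/3}$. The choice $s=m^{-2/3}$ gives $N^2\le2cNK+C(N+K)^{5/3}$, which implies the claim.
\end{proof}

We define
$$
\bar E(K)=\inf_{N\ge0}E(N,K).
$$
By the cluster decomposition and Lemma \ref{lem:rough}, the infimum is attained. Its smallest minimizer $N_K$ satisfies $N_K\le C_*K$, and $E(N,K)=\bar E(K)$ for all $N\ge N_K$. Also, $\bar E(K)\ge-CK^{7/3}$ by \eqref{eq:T}. The \emph{excess} of a state with $K$ protons and any number of electrons is
$$
\delta=\langle H\rangle-\bar E(K)\ge0 .
$$

\section{Thomas--Fermi approximation of the core}

For nonnegative densities in $L^1\cap L^{5/3}$, with $\sigma$ of compact support, let
$$
\cE(\rho,\sigma)=\ctf\int(\rho^{5/3}+\kappa\sigma^{5/3})+D(\rho-c\sigma)-(c^2-b)D(\sigma),
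$$
and let $\cF(\sigma)=\min_\rho\cE(\rho,\sigma)$. This minimization is the usual Thomas--Fermi problem with nuclear charge density $c\sigma$. We recall some facts from \cite{LS} and \cite[Sections II, III]{Lieb81}. The minimizer $\rho_\sigma$ has mass $c\int\sigma$. Its potential $\varphi_\sigma=cU_\sigma-U_{\rho_\sigma}$ equals $\frac53\ctf\rho_\sigma^{2/3}\ge0$ and increases with $\sigma$. By convexity,
\begin{equation}\label{eq:convex}
\cE(\rho,\sigma)\ge\cF(\sigma)+D(\rho-\rho_\sigma).
\end{equation}
Teller's no-binding theorem says that $\cF(\sigma)+(c^2-b)D(\sigma)$ is superadditive in $\sigma$.

By scaling, the infimum of $\cF$ at mass $m$ is $-e_*m^{7/3}$. We have $e_*<\infty$ because $\sup U_f\le C\|f\|_1^{1/6}\|f\|_{5/3}^{5/6}$. We have $e_*>0$ because one can take $\rho=c\sigma$ and spread it out. For probability densities we put $\dd(\sigma)=\cF(\sigma)+e_*\ge0$, and we note that $\int\sigma^{5/3}\le C(1+\dd(\sigma))$.

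\begin{lemma}\label{lem:conc}
For every probability density $\sigma$ and every $R>0$ there is a point $z$ such that $\int_{|x-z|>R}\sigma\le C(\dd(\sigma)+R^{-1})$.
\end{lemma}

\begin{proof}
We may assume that $\dd(\sigma)\le e_*/2$ and that $R$ is large. Then $D(\sigma)\ge C^{-1}$, so $U_\sigma(z)\ge C^{-1}$ for some $z$. Since $\|\sigma\|_{5/3}\le C$, the ball $B(z,R/2)$ has mass at least $C^{-1}$. Let $\sigma_t$ be the restriction of $\sigma$ to $B(z,t)$. By the triangle inequality,
$$
\int_{R/2}^Rdt\iint\frac{\sigma_t(x)(\sigma-\sigma_t)(y)}{|x-y|}\,dx\,dy\le\frac12 .
$$
So the double integral is at most $1/R$ for some $t\in[R/2,R]$. With $m=\int\sigma_t\ge C^{-1}$, Teller's theorem gives
$$
\dd(\sigma)+(c^2-b)/R\ge e_*\bigl(1-m^{7/3}-(1-m)^{7/3}\bigr)\ge2e_*m(1-m).\qedhere
$$
\end{proof}

We associate densities $\rho,\sigma$ with a configuration of electrons and protons as follows. Multiply all positions by $K^{1/3}$ and tile $\R^3$ with cubes of side $\ell=K^{-1/6}$. Then spread a mass $1/K$ for each particle uniformly over its cube. In the rest of this section, states have $K$ protons and at most $C_*(K+1)$ electrons, $\hat\delta=\delta/K^{7/3}$, and $o(1)$ refers to $K\to\infty$, uniformly in the state.

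\begin{lemma}\label{lem:semi}
We have $\bar E(K)=-(e_*+o(1))K^{7/3}$. Every state satisfies $T\le CK^{7/3}(1+\hat\delta)$ and
$$
\E\bigl[\dd(\sigma)+D(\rho-\rho_\sigma)\bigr]\le2\hat\delta+o(1).
$$
\end{lemma}

\begin{proof}
The bound on $T$ is \eqref{eq:T}. The upper bound on $\bar E(K)$ follows from the product of two of the trial states above, with densities $K^2\rho_1(K^{1/3}\cdot)$ and $K^2\sigma_1(K^{1/3}\cdot)$ and with $s=K^{-1/2}$. Here $(\rho_1,\sigma_1)$ is a smooth almost minimizer of $\cE$ with compact support and $\int\sigma_1=1$.

For the lower bound we use Neumann bracketing. The sum of the lowest $n$ Neumann eigenvalues of the unit cube, counting spin, is at least $(1-\eps)\ctf n^{5/3}-C_\eps n$. Therefore
$$
K^{-7/3}T\ge(1-\eps)\ctf\,\E\int(\rho^{5/3}+\kappa\sigma^{5/3})-C_\eps K^{-1/3}.
$$
Averaging $|x-y|^{-1}$ over the cubes containing $x$ and $y$ changes it by at most $C\ell^{1/10}|x-y|^{-11/10}$. The self-energies of the smeared particles add up to $O(1/(K\ell))$. Using \eqref{eq:LT} we get
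$$
K^{-7/3}\langle H\rangle\ge\E\,\cE(\rho,\sigma)-o(1)(1+\hat\delta).
$$
Both claims now follow from \eqref{eq:convex} and $N_K\le C_*K$.
\end{proof}

We need three consequences for the potentials. Let $W=cU-(b/c)V$ be the attractive potential felt by an additional proton.

\begin{lemma}\label{lem:pot}
Fix $R\ge1$ and let $r=RK^{-1/3}$.

{\rm(i)} If $\delta\le1$, then
$$
\E\,\frac1K\sum_k(W*\eta_r)(y_k)\ge K^{4/3}\Bigl(\frac{c^2-b}R-\frac C{R^2}-o(1)\Bigr).
$$

{\rm(ii)} Let $p(y)$ be the probability that $B(y,r)$ contains more than $2K/3$ protons. Then, uniformly in $y$,
$$
\E\,U(y)\le K^{4/3}\bigl(CR^{-1/6}+Cp(y)+o(1)\bigr)+CR^2\delta/K .
$$

{\rm(iii)} There is $\gamma_R>0$ with the following property. If all protons lie in $B_r$ almost surely, $|x|=2r$, and $\eps\in(0,1]$ is fixed, then
$$
\E\,(\varphi*\eta_{\eps r})(x)\ge K^{4/3}\bigl(\gamma_R-C(\hat\delta/\eps)^{1/2}-o(1)\bigr).
$$
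\end{lemma}

\begin{proof}
We work in the rescaled variables, in which potentials are measured in units of $K^{4/3}$. For fixed $s$ the kernel $|x|^{-1}*\eta_s$ is Lipschitz, so replacing the particles by $\rho,\sigma$ changes smeared potentials by $o(1)$. By the Schwarz inequality,
\begin{equation}\label{eq:Urho}
U_\rho*\eta_s=(cU_\sigma-\varphi_\sigma)*\eta_s+O\bigl(\sqrt{D(\rho-\rho_\sigma)/s}\bigr).
\end{equation}

(i) Since $\int\varphi_\sigma^{3/2}\le C$, we have $\varphi_\sigma*\eta_R\le CR^{-2}$. Since $|x|^{-1}*\eta_R\ge1/R$ on $B_R$, Lemma \ref{lem:conc} with radius $R/2$ gives
$$
\int\sigma\,(U_\sigma*\eta_R)\ge R^{-1}\bigl(1-C\dd(\sigma)-C/R\bigr).
$$
Now combine \eqref{eq:Urho} with Lemma \ref{lem:semi}.

(ii) We smear on the scale $s=1/R$. By \eqref{eq:LT} this costs at most $CR^{-1/5}(1+\hat\delta)$. By \eqref{eq:Urho},
$$
U_\rho*\eta_s\le cU_\sigma+C/R+CR^2D(\rho-\rho_\sigma).
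$$
The bound $U_\sigma\le C(1+\dd(\sigma))$ always holds. Suppose that $B(y,R)$ contains at most $2K/3$ protons, so that $\sigma$ gives mass at most $2/3$ to $B(y,R/2)$. Apply Lemma \ref{lem:conc} with radius $R/8$, and let $\theta=C(\dd(\sigma)+R^{-1})$ be the resulting bound on the exterior mass. If $\theta<1/3$, the ball $B(z,R/8)$ is at distance at least $R/4$ from $y$. Whether or not $\theta<1/3$, it follows that
$$
U_\sigma(y)\le4/R+C\theta^{1/6}(1+\dd(\sigma))^{1/2}\le CR^{-1/6}+CR\,\dd(\sigma).
$$
Taking expectations and using Lemma \ref{lem:semi} proves (ii).

(iii) By \eqref{eq:Urho} and Lemma \ref{lem:semi}, it suffices to show that $\varphi_\sigma\ge\gamma_R$ on $B_{3R}$ when $\sigma$ is supported in $B_{2R}$. Let $0<\theta<1$. The density $\rho_{\theta\sigma}$ has mass $c\theta$, and by Jensen's inequality
$$
\rho_{\theta\sigma}\le C(\theta U_\sigma)^{3/2}\le C\theta^{3/2}\sigma*|x|^{-3/2}.
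$$
We split the integral defining $U_{\rho_{\theta\sigma}}(x)$ at distance $10R$ from $x$. On $B_{3R}$ this gives
$$
\varphi_\sigma\ge\varphi_{\theta\sigma}\ge\frac{c\theta}{5R}-C\theta^{3/2}R^{1/2}-\frac{c\theta}{10R}.
$$
The right side is positive for small $\theta$.
\end{proof}

\section{Confining the protons}

\begin{lemma}[Binding energy of a proton]\label{lem:mu}
There is $\mu>0$ such that $\bar E(K+1)\le\bar E(K)-\mu K^{4/3}$ for all large $K$.
\end{lemma}

\begin{proof}
Take a wave function $\Psi$ with $N_K$ electrons, $K$ protons and excess at most $1$. We insert a proton into a small empty ball near the other protons. Let $r=RK^{-1/3}$ and $s=\theta rK^{-1/3}$ with $0<\theta<1\le R$. Fix a Lipschitz function $0\le\chi\le1$ with $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. For $z\in\R^3$ set
$$
\omega_z=\frac1K\sum_k\eta_r(y_k-z),\qquad\vartheta_z=\frac\pi2\min\Bigl\{1,\sum_k\chi\Bigl(\frac{y_k-z}s\Bigr)\Bigr\}.
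$$
Then $\int\omega_z\,dz=1$ and $\omega_z\le Cr^{-3}$. We apply the IMS formula to the partition of unity formed by $F_z=\sqrt{\omega_z}\cos\vartheta_z$ and $\sqrt{\omega_z}\sin\vartheta_z$. The localization error is at most
$$
C\int\bigl(|\nabla\sqrt{\omega_z}|^2+\omega_z|\nabla\vartheta_z|^2\bigr)dz\le Cr^{-2}+Cr^{-3}Ks\le Cs^{-2}.
$$
Since $H\ge\bar E(K)$, we obtain $\int\langle F_z\Psi,(H-\bar E(K))F_z\Psi\rangle\,dz\le1+Cs^{-2}$.

The function $F_z\Psi$ has no proton in $B(z,s)$. We add one with wave function $\eta_s(\cdot-z)^{1/2}$ and integrate over $z$. With $p=\int\E F_z^2\,dz\le1$, this gives
$$
p\bigl(\bar E(K+1)-\bar E(K)\bigr)\le1+Cs^{-2}-\E\int\omega_z\cos^2\vartheta_z\,(W*\eta_s)(z)\,dz .
$$
The set $\{z:\vartheta_z\ne0\}$ has volume at most $CKs^3=C\theta^3r^3$, and $W*\eta_s\le cU$. Dropping the factor $\cos^2\vartheta_z$ therefore costs at most $Cr^{-3}N_K(\theta^3r^3)^{2/3}\le C\theta^2K/r$. Dropping the smearing by $\eta_s$ costs at most $CKs/r^2=o(K^{4/3})$. By Lemma \ref{lem:pot}(i), the right side above is at most
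$$
K^{4/3}\Bigl(\frac C{\theta^2R^2}+\frac{C\theta^2}R-\frac{c^2-b}R+o(1)\Bigr).
$$
We choose first $\theta$ small and then $R$ large.
\end{proof}

\begin{corollary}\label{cor:exist}
For large $K$, the system $(N_K,K)$ has a ground state.
\end{corollary}

\begin{proof}
We claim that $\bar E(K)<\bar E(K')+\bar E(K-K')$ for $1\le K'\le K/2$. If $K'\le\eps K$ with $\eps$ small, this follows from Lemma \ref{lem:mu} and $\bar E(K')\ge-CK'^{7/3}$. Otherwise it follows from Lemma \ref{lem:semi}. So in the cluster decomposition of $(N_K,K)$ all protons belong to one cluster. By the minimality of $N_K$, this cluster also contains all the electrons.
\end{proof}

The next result is an Agmon estimate \cite{Agm}. Since the star has no fixed center, the weight measures how isolated one proton is from the others.

\begin{proposition}[Confinement]\label{prop:conf}
There is $R_1\ge1$ such that the following holds for large $K$. If $(N,K)$ has a ground state and $E(N,K)\le\bar E(K)+1$, then $d_p=\max_{k,l}|y_k-y_l|$ satisfies
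$$
\E\bigl[(1+d_p^2)\one(d_p>R_1K^{-1/3})\bigr]\le K^{-10}.
$$
\end{proposition}

\begin{proof}
Let $r=R(K-1)^{-1/3}$, $\beta=K^{1/4}$ and $L>0$. With $\chi$ as above, put
$$
m_k=\frac1{K-1}\sum_{l\ne k}\chi\Bigl(\frac{y_k-y_l}r\Bigr),\qquad
\zeta_k^2=r^2+\frac1{K-1}\sum_{l\ne k}\min\{|y_k-y_l|,L\}^2 .
$$
The function $F=\zeta_1e^{-\beta m_1}$ is symmetric in the protons $2,\dots,K$, and $|\nabla F|\le C\beta F/r$. For fixed $R$, \eqref{eq:gs} with $\lambda=1$ gives
$$
\langle F\Psi_1,(H-E(N,K))F\Psi_1\rangle\le o(K^{4/3})\,\E F^2 .
$$
On the other hand, $H\ge H'-cU(y_1)$, where $H'$ is the Hamiltonian without the first proton. We freeze the position and the spin of that proton and apply Lemma \ref{lem:pot}(ii) to the remaining system. This is allowed by Lemma \ref{lem:rough}. For large $K$, the last term in that bound is absorbed by the excess $H'-\bar E(K-1)$. Lemma \ref{lem:mu} then bounds the same expectation from below by
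$$
K^{4/3}\Bigl[\bigl(\mu-CR^{-1/6}-o(1)\bigr)\E F^2-C\,\E F^2\one(m_1>2/3)\Bigr].
$$
We fix $R$ large and conclude that $\E F^2\le Ce^{-4\beta/3}\,\E\zeta_1^2$. Call the proton $k$ \emph{isolated} if $m_k\le3/5$, and let $I_k$ be the indicator of this event. Then
$$
\E\,\zeta_1^2I_1\le Ce^{-2\beta/15}\,\E\zeta_1^2 .
$$
Two protons that are not isolated have a common neighbor within distance $2r$, so they are at most $4r$ apart. By symmetry, $\E\zeta_1^2\le17r^2+2\,\E\,\zeta_1^2I_1$. Hence $\E\,\zeta_1^2I_1\le Cr^2e^{-2\beta/15}$ for large $K$, and we may let $L\to\infty$. Finally, $d_p^2\one(d_p>4r)\le K\sum_k\zeta_k^2I_k$, which proves the claim.
\end{proof}

\section{Local bounds outside the core}

We fix $r_0>0$ and call a state \emph{confined} if its $K$ protons lie in $B_{r_0}$ almost surely. The constants in this section do not depend on $K$, on $r_0$, or on the number of electrons. We denote the mean electron density by $\bar\rho$ and put $\bar\varphi=\E\varphi$. The function $\bar\varphi$ is subharmonic outside $\overline B_{r_0}$.

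Let $\vartheta:\R^3\to[0,\pi/2]$ be Lipschitz and let $h=\sin^2\vartheta$. The \emph{removal} associated with $h$ marks each electron independently with probability $h(x_j)$ and records the set $X$ of marked positions. On wave functions, one multiplies by $\prod_{j\in I}\sin\vartheta(x_j)\prod_{j\notin I}\cos\vartheta(x_j)$ and freezes the variables with $j\in I$; see \cite{Lew,OAI}. For almost every $X$ the remaining particles are in a confined state. We denote its excess by $\delta_X$ and its mean potential by $\Phi_X$. Outside $\overline B_{r_0}$, the function $\Phi_X$ is harmonic in the interior of $\{h=1\}$.

The IMS formula and the Lieb--Thirring inequality for the marked electrons give
\begin{multline}\label{eq:rem}
\E\delta_X+\frac1C\int(h\bar\rho)^{5/3}+\E\sum_{\{z,z'\}\subset X}\frac1{|z-z'|}\\
\le\delta+\E\sum_j|\nabla\vartheta(x_j)|^2+\E\sum_{z\in X}\Phi_X(z).
\end{multline}
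Moreover, for bounded $f$,
\begin{equation}\label{eq:tower}
\E\sum_{z\in X}f(z)\Phi_X(z)=\E\sum_j(fh)(x_j)\Bigl(V(x_j)-\sum_{i\ne j}\frac{1-h(x_i)}{|x_i-x_j|}\Bigr).
\end{equation}

\begin{lemma}[Universal upper bounds]\label{lem:upper}
Consider a confined state with excess $\delta$. Let $t=|x|\ge2r_0$ and $L_t^2=1+t^{-6}+t\delta$. Then
$$
t\,\bar\varphi(x)\le CL_t,\qquad\|n(B(x,t/3))\|\le CL_t .
$$
Moreover, there is a removal with $h_0=1$ on $B(x,t/4)$ such that
$$
\int(h_0\bar\rho)^{5/3}\le CL_t^2/t,\qquad\Bigl\|\sup_{B(x,t/4)}[\Phi_X]_+\Bigr\|\le CL_t/t .
$$
\end{lemma}

\begin{proof}
For $|x|>r_0$ let $d=d(x)=|x|-r_0$ and $q=1+d^{-3}$. Let $S\ge1$ be the smallest number such that
\begin{equation}\label{eq:S}
d\,\bar\varphi(x)\le Sq+6\sqrt{d\delta}
\end{equation}
holds for all confined states and all such $x$. It is finite because $d\,\bar\varphi\le Z$. We put $L^2=L(x)^2=S^2q^2+d\delta$. We will prove the remaining bounds with $L$ in place of $L_t$ and then show that $S\le C$. The constants below are independent of $S$.

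\textbf{Step 1: Counting electrons.} For a fixed state and small $\eps>0$, let
$$
\cN=\sup_x\frac{\|n(B(x,\eps d(x)))\|}{L(x)}<\infty .
$$
Choose $h=1$ on $B(x,\eps d)$, supported in $B(x,2\eps d)$, with $|\nabla\vartheta|\le2/(\eps d)$. Applying \eqref{eq:S} to the conditional states gives
\begin{equation}\label{eq:young}
\sum_{z\in X}\Phi_X(z)\le\frac{C|X|}d\bigl(Sq+\sqrt{d\delta_X}\bigr)\le\frac{\delta_X}2+\frac Cd\bigl(|X|^2+L^2\bigr).
\end{equation}
The repulsion within $X$ is at least $|X|(|X|-1)/(8\eps d)$. We fix $\eps$ so small that its quadratic term is at least twice the $|X|^2$ term in \eqref{eq:young}. The ball $B(x,2\eps d)$ is covered by a bounded number of balls $B(x',\eps d(x'))$ with $d(x')$ comparable to $d$. Since $1+d^{-1}\le2L$, \eqref{eq:rem} yields
$$
\E|X|^2\le CL^2+C(1+d^{-1})\,\E\,n(B(x,2\eps d))\le C(1+\cN)L^2 .
$$
Thus $\cN^2\le C(1+\cN)$. Another covering gives
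\begin{equation}\label{eq:count}
\|n(B(x,3d/4))\|\le CL .
\end{equation}

\textbf{Step 2: The conditional potential.} Choose $h_0=1$ on $B(x,d/2)$, supported in $B(x,3d/4)$, with $|\nabla\vartheta|\le C/d$. Inequality \eqref{eq:young} also holds for this removal. Together with \eqref{eq:rem} and \eqref{eq:count} it gives $\E\delta_X+\int(h_0\bar\rho)^{5/3}\le CL^2/d$. By \eqref{eq:S} for the conditional states,
\begin{equation}\label{eq:M}
M_0:=\sup_{B(x,d/2)}[\Phi_X]_+\qquad\text{satisfies}\qquad\|M_0\|\le CL/d .
\end{equation}

\textbf{Step 3: Adding electrons in a thin shell.} Let $0<p<1/16$. For $\varrho\in[d/8,d/4]$, choose $h_\varrho=1$ on the shell $\{\varrho\le|z-x|\le\varrho+pd\}$, supported within distance $pd$ of it, with $|\nabla\vartheta|\le2/(pd)$. Since $h_\varrho\le h_0$, two applications of \eqref{eq:tower} bound the last term of \eqref{eq:rem} for $h_\varrho$ by $\E[M_0\sum_jh_\varrho(x_j)]$. The average of $h_\varrho$ over $\varrho$ is at most $Cp\one_{B(x,d/2)}$. By \eqref{eq:count} and \eqref{eq:M}, there is therefore a $\varrho$ whose removal satisfies
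$$
\E\delta_X\le\delta+Cp^{-2}L/d^2+CpL^2/d .
$$
After this removal the shell is empty, and $\E\Phi_X\ge\bar\varphi$. We fill the shell with a quasi-free trial state of mean particle number $m$, whose density is radial about $x$. Its kinetic energy can be taken to be at most $C_p(m^{5/3}+m)/d^2$. Its repulsion is at most $4m^2/d$ by Newton's theorem. Since $\bar\varphi$ is subharmonic and $H\ge\bar E(K)$ for every electron number,
$$
m\,\bar\varphi(x)\le\E\delta_X+C_p(m^{5/3}+m)/d^2+4m^2/d .
$$
We take $m=Sq/16+\sqrt{d\delta}$, so that $L/16\le m\le2L$, and obtain
$$
d\,\bar\varphi(x)\le Sq/4+5\sqrt{d\delta}+CpL+C_p(L^{2/3}+1)/d .
$$
Fix $p$ with $Cp\le1/8$. By Young's inequality the last term is at most $L/8+Cq$. Since $L\le Sq+\sqrt{d\delta}$, \eqref{eq:S} holds with $S/2+C$ in place of $S$. Hence $S\le C$. The lemma follows because $t/2\le d\le t$.
\end{proof}

The next lemma says that electrons can be dense only where the mean potential is high.

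\begin{lemma}\label{lem:dense}
Let $2r_0\le t=|x|\le1$ and $0<s\le t/100$. Let $h=\sin^2\vartheta$ be supported in $B(x,3s)$ with $|\nabla\vartheta|\le2/s$, and put $\nu=\sum_jh(x_j)$. Suppose that a confined state has excess $\delta\le t^{-7}$ and satisfies $\nu\ge\nu_0$ almost surely, for some number $\nu_0\ge0$. Then
$$
\frac{\nu_0^{5/3}}{Cs^2}\le\nu_0\Bigl([\bar\varphi*\eta_s(x)]_++C\frac{(s/t)^{1/5}}{t^4}\Bigr)+\delta+\frac C{s^2t^3}+\frac C{t^4}\|\nu-\nu_0\| .
$$
\end{lemma}

\begin{proof}
Let $X$ and $\Phi_X$ belong to the removal $h_0$ of Lemma \ref{lem:upper}, and let $M=\sup_{B(x,t/4)}[\Phi_X]_+$. Then $\|M\|\le Ct^{-4}$ and $\|h_0\bar\rho\|_{5/3}\le Ct^{-21/5}$. Set
$$
I_X=\sum_{z\in X,\ |z-x|>3s}\frac1{|z-x|+3s}.
$$
We apply \eqref{eq:rem} to $h$. In \eqref{eq:tower} we write $1-h=(1-h_0)+(h_0-h)$. With H\"older's inequality on the left side, this gives
$$
\frac{\nu_0^{5/3}}{Cs^2}\le\delta+\frac C{s^2t^3}+\E\sum_jh(x_j)\bigl(\Phi_X(x_j)-I_X\bigr).
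$$
The function $M-\Phi_X$ is nonnegative and harmonic in $B(x,t/4)$. By Harnack's inequality, $\Phi_X\le(1-\theta)\Phi_X(x)+\theta M$ on $B(x,3s)$, where $\theta=36s/t$. The last expectation is thus at most $\E[\nu\Xi]$, with
$$
\Xi=(1-\theta)\Phi_X(x)+\theta M-I_X\le M .
$$
Since $\nu\ge\nu_0$, we have $\E[\nu\Xi]\le\nu_0\E\Xi+\|\nu-\nu_0\|\|M\|$. By the mean value property, $\E\Phi_X(x)=\bar\varphi*\eta_s(x)+U_{h_0\bar\rho}*\eta_s(x)$. Finally,
$$
U_{h_0\bar\rho}*\eta_s(x)-\E I_X\le C\int\frac{s\,(h_0\bar\rho)(z)}{(|z-x|+s)^2}\,dz\le Cs^{1/5}t^{-21/5}.
$$
Therefore $\E\Xi\le[\bar\varphi*\eta_s(x)]_++C(s/t)^{1/5}t^{-4}$.
\end{proof}

\section{Screening estimate}

From now on $r_0=R_0K^{-1/3}$ with $R_0=3R_1$.

\begin{proposition}[Screening]\label{prop:screen}
There are $r_*\in(0,1)$ and $C$ such that, for large $K$, every confined state with at most $C_*K$ electrons and with excess $\delta\le2$ satisfies
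$$
\E\,n(B_{r_*/4})\le Z+C .
$$
\end{proposition}

We fix such a state. We will choose constants $\Lambda\ge8$, $\eps\le1/100$ and $r_*\le1/(2\Lambda)$, in this order. For $k\ge1$ with $r_k\le2r_*$, where $r_k=2^kr_0$, let
$$
s_k=\eps r_k,\qquad\ell_k=r_k^{5/4}.
$$
Following \cite{OAI}, we observe the electrons with increasing noise. Let $\xi^i_j$ be random vectors with density $\eta_1$, independent of each other and of the positions, and put
$$
O^k_j=x_j+\sum_{i=1}^k\ell_i\xi_j^i .
$$
Then $|O^k_j-x_j|\le2\ell_k$. We write $\E_k$ for the conditional expectation given $O^k=(O^k_j)_j$. On functions of the positions we have $\E_{k+1}\E_k=\E_{k+1}$. By a \emph{$k$-event} we mean an event that is determined by $O^k$ and invariant under relabeling the electrons.

\begin{lemma}[Cost of conditioning]\label{lem:cond}
Let $\cA$ be a $k$-event of positive probability. The distribution of the positions given $\cA$ is that of a confined state whose excess $\delta_\cA$ satisfies
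$$
\Prob(\cA)\,\delta_\cA\le C\ell_k^{-2}.
$$
\end{lemma}

\begin{proof}
The probability of $\cA$ given the positions is a symmetric function of the form
$$
p(x_1,\dots,x_N)=\int f(w)\prod_j\eta_{\ell_k}(w_j-x_j)\,dw,\qquad0\le f\le1 .
$$
The logarithmic gradient of the product density is centered, and its covariance is $C\ell_k^{-2}$ times the identity. The variance of $f$ is at most $p(1-p)$. The Schwarz inequality, applied to each directional derivative, gives $|\nabla p|^2\le C\ell_k^{-2}p(1-p)$. Hence $|\nabla\arcsin\sqrt p|\le C/\ell_k$. We apply the IMS formula with $\sqrt p$ and $\sqrt{1-p}$. Both localized states have nonnegative excess, so $\Prob(\cA)\delta_\cA\le\delta+C\ell_k^{-2}$.
\end{proof}

We define the screened potential, a comparison function, and the deficit between them by
\begin{gather*}
\psi_k=\E_k\Bigl[\Bigl(V-\sum_{|x_j|\le\Lambda r_k}\frac1{|\cdot-x_j|}\Bigr)*\eta_{s_k}\Bigr],\qquad
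u_k(x)=\frac1{\Lambda^3r_k^2|x|^2},\\
q_k=r_k\int_{\mathbb S^2}\E\,[u_k-\psi_k]_+(r_k\omega)\,\frac{d\omega}{4\pi}.
\end{gather*}
Since electrons are only omitted, every $k$-event $\cA$ satisfies
\begin{equation}\label{eq:cond}
\E[\varphi*\eta_{s_k}(x)\,|\,\cA]\le\E[\psi_k(x)\,|\,\cA].
\end{equation}
The proposition follows from two lemmas.

\begin{lemma}[Initial step]\label{lem:init}
If $\Lambda$ is large enough, then for every fixed $\eps$ we have $q_1\le1$ for large $K$.
\end{lemma}

\begin{lemma}[Iterative step]\label{lem:iter}
If $\Lambda$ is large enough, there are $\eps$, $r_*$ and $C$, independent of $K$, such that $q_{k+1}\le q_k+Cr_k^{3/2}$ whenever $r_k\le r_*$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:screen}]
Let $k$ be the last index with $r_k\le r_*$. The two lemmas give $q_k\le C$. By Newton's theorem,
$$
-q_k\le r_k\int_{\mathbb S^2}\E\,\psi_k(r_k\omega)\,\frac{d\omega}{4\pi}\le Z-\E\,n(B_{r_k/2}).\qedhere
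$$
\end{proof}

\section{The initial step}

\begin{proof}[Proof of Lemma \ref{lem:init}]
Let $|x|=r_1$. Then $u_1(x)=\Lambda^{-3}(2R_0)^{-4}K^{4/3}$, which is at most $\frac12\gamma_{R_0}K^{4/3}$ for large $\Lambda$. Consider the $1$-event $\cA=\{\psi_1(x)<u_1(x)\}$, and suppose that it has positive probability. By \eqref{eq:cond} and Lemma \ref{lem:pot}(iii), we have $\delta_\cA\ge C^{-1}\eps K^{7/3}$ for large $K$. Lemma \ref{lem:cond} gives
$$
\Prob(\cA)\le C_\eps\ell_1^{-2}K^{-7/3}\le C_\eps K^{-3/2}.
$$
Since $u_1(x)-\psi_1(x)\le C_\eps K/r_1$ always holds, we get $q_1\le C_\eps K^{-1/2}$.
\end{proof}

\section{The iterative step}

\begin{proof}[Proof of Lemma \ref{lem:iter}]
We drop the index $k$ from $r,s,\ell,u$ and $\psi$. Constants denoted by $C'$ may depend on $\Lambda$ and $\eps$, and those denoted by $C$ do not.

\textbf{Step 1: Rare events carry few electrons.} Let $\Omega$ be a subset of $\{3r/4\le|z|\le2\Lambda r\}$ that is covered by at most $C'$ balls $B(x,|x|/3)$ with $r\le|x|\le2\Lambda r$. Let $\cA$ be a $k$-event or a $(k+1)$-event with $\delta_\cA\ge r^{-7}/C'$, or a union of at most $C'$ such events of the same level. By Lemma \ref{lem:cond}, $\Prob(\cA)\le C'r^7\ell^{-2}=C'r^{9/2}$. Applying Lemma \ref{lem:upper} to the state conditioned on $\cA$, and Lemma \ref{lem:cond} once more, gives
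\begin{equation}\label{eq:rare}
\E[n(\Omega)\one_\cA]\le C'\Bigl(\Prob(\cA)r^{-3}+\sqrt{\Prob(\cA)r}\,\ell^{-1}\Bigr)\le C'r^{3/2}.
\end{equation}

\textbf{Step 2: Low potential implies low density.} In $\{|x|>3r/4\}$ we have $\Delta\psi=4\pi\rho$, where
$$
\rho(x)=\E_k\sum_{|x_j|\le\Lambda r}\eta_s(x-x_j).
$$
Let $f=\rho\,\one(\psi<u,\ 4\pi\rho>\Delta u)$. We claim that
\begin{equation}\label{eq:f}
\E\int_{|x|>r}f\le C'r^{3/2}.
\end{equation}
Fix $x$ with $r\le t=|x|\le(\Lambda+1)r$, since $f$ vanishes for larger $t$. Choose $h$ as in Lemma \ref{lem:dense} with $h=1$ on $B(x,2s)$. Let $\nu=\sum_jh(x_j)$, and define the observed count
$$
\tilde\nu=\sum_j\min_{|z-O_j^k|\le2\ell}h(z).
$$
If $r_*$ is so small that $4\ell\le s$, then
$$
n(B(x,s))\le\tilde\nu\le\nu\le\tilde\nu+C(\ell/s)\,n(B(x,3s)).
$$
In particular $\rho(x)\le Cs^{-3}\tilde\nu$. Since $\Delta u(x)=2\Lambda^{-3}r^{-2}t^{-4}$, the value $f(x)$ vanishes outside the $k$-event
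$$
\cA=\{\psi(x)<u(x),\ \tilde\nu\ge\nu_*\},\qquad\nu_*=C^{-1}\Lambda^{-3}s^3r^{-2}t^{-4}.
$$
By Lemma \ref{lem:upper} there is $C_1$ such that conditioning on $\cA\cap\{\tilde\nu\ge C_1t^{-3}\}$ gives an excess larger than $t^{-7}$. We split the rest of $\cA$ into at most $C_1/\tau+1$ events, on each of which $\nu_0\le\tilde\nu<\nu_0+\tau t^{-3}$ for some $\nu_0\ge\nu_*$. Here $\tau\in(0,1)$ will depend on $\Lambda$ and $\eps$. Events of probability zero are discarded.

Suppose that one of these events has excess at most $\tau t^{-7}$. In the conditioned state we have $\nu\ge\nu_0$ and $\|\nu-\nu_0\|\le(\tau+C\ell/s)t^{-3}$. By \eqref{eq:cond} we also have $\bar\varphi*\eta_s(x)\le u(x)$. Lemma \ref{lem:dense} gives
\begin{equation}\label{eq:contra}
\frac{\nu_0^{5/3}}{Cs^2}\le\nu_0\bigl(u(x)+C\eps^{1/5}t^{-4}\bigr)+C\Bigl(\tau+\frac\ell s+\frac{t^4}{s^2}\Bigr)t^{-7}.
\end{equation}
Since $\nu_*^{2/3}s^{-2}=C^{-1}\Lambda^{-2}r^{-4/3}t^{-8/3}$, we have
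$$
u(x)+C\eps^{1/5}t^{-4}\le C\bigl(\Lambda^{-1/3}+\eps^{1/5}\Lambda^2\bigr)\nu_*^{2/3}s^{-2}.
$$
We take $\Lambda$ large and then $\eps$ small. The first term on the right side of \eqref{eq:contra} is then at most half of the left side, and we are left with
$$
\Lambda^{-5}\eps^3\le C\nu_*^{5/3}s^{-2}t^7\le C\bigl(\tau+r^{1/4}/\eps+\Lambda^4r^2/\eps^2\bigr).
$$
This is false once $\tau$ and $r_*$ are small enough.

Thus $\cA$ is a union of at most $C'$ events with excess at least $r^{-7}/C'$. By \eqref{eq:rare} with $\Omega=B(x,3s)$,
$$
\E f(x)\le Cs^{-3}\,\E[\tilde\nu\one_\cA]\le C'r^{-3/2}.
$$
Integrating over $x$ proves \eqref{eq:f}.

\textbf{Step 3: Comparison.} For each value of $O^k$, Kato's inequality and $\Delta u\ge0$ give $\Delta[u-\psi]_+\ge-4\pi f$ in $\{|x|>3r/4\}$. Let $w(t)$ be $t$ times the average of $[u-\psi]_+$ over $\{|x|=t\}$. The function
$$
t\longmapsto w(t)-\int_{|z|>r}f(z)\min\{1,t/|z|\}\,dz
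$$
is convex, continuous and bounded on $[r,\infty)$, so it is nonincreasing. Hence $w(2r)\le w(r)+\int_{|z|>r}f$. By \eqref{eq:f},
\begin{equation}\label{eq:w}
\E\,w(2r)\le q_k+C'r^{3/2}.
\end{equation}

\textbf{Step 4: Passing to the next scale.} Let $|x|=2r$ and $n'=n(\{\Lambda r<|z|\le2\Lambda r\})$. Smearing a subharmonic function on a larger scale increases it. Therefore
$$
\psi_{k+1}(x)\ge\E_{k+1}\psi(x)-\frac2{\Lambda r}\,\E_{k+1}n' .
$$
By Lemma \ref{lem:upper} there is $C_2$, independent of $\Lambda$, such that the $(k+1)$-event $\cA'=\{\E_{k+1}n'>C_2(\Lambda r)^{-3}\}$ has excess at least $(\Lambda r)^{-7}$, or probability zero. For large $\Lambda$,
$$
u(x)-u_{k+1}(x)=\tfrac3{16}\Lambda^{-3}r^{-4}\ge2C_2\Lambda^{-4}r^{-4}.
$$
By Jensen's inequality,
$$
[u_{k+1}-\psi_{k+1}]_+(x)\le\E_{k+1}[u-\psi]_+(x)+\frac2{\Lambda r}\one_{\cA'}\E_{k+1}n' .
$$
We multiply by $2r$, average over $x$ and take the expectation. The lemma follows from \eqref{eq:w} and \eqref{eq:rare}.
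\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For bounded $K$ the claims follow from Lemma \ref{lem:rough} and $N_K\le C_*K$. Let $K$ be large. It suffices to prove $N\le Z+C$ when $(N,K)$ has a ground state $\Psi$ and $E(N,K)=\bar E(K)$. Indeed, by Corollary \ref{cor:exist} this applies to $N=N_K$, and every $N\ge N_K$ satisfies $E(N,K)=\bar E(K)$.

\textbf{Step 1: Electrons at bounded distance.} Let $r=R_1K^{-1/3}$, and write $\E'$ for the expectation in $\Psi_r$. Let $J=\min\{1,[2-d_p/r]_+\}$, and write $\E$ for the expectation in the normalized state $J\Psi_r$. This state is confined to $B_{r_0}$, because $r_0=3r$. By \eqref{eq:gs} and Proposition \ref{prop:conf}, its excess is $o(1)$ and $\E'J^2\ge1-K^{-10}$. Proposition \ref{prop:screen}, Lemma \ref{lem:upper} and a covering argument give, for every fixed $\varrho\ge1$,
\begin{equation}\label{eq:inner}
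\E\,n(B_\varrho)\le Z+C_\varrho,\qquad\|n(B_{3\varrho}\setminus B_\varrho)\|\le C_\varrho .
\end{equation}
It remains to bound $n_\varrho=n(\{|x|\ge\varrho\})$ for one fixed $\varrho$.

\textbf{Step 2: A weighted binding inequality.} We multiply the equation by $|x|$, as in \cite{Lieb84}. Let $w(x)=\chi(|x|/\varrho)^2\min\{|x|,L\}$ with $L>3\varrho$. Here $0\le\chi\le1$ is Lipschitz, $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Then $|\nabla\sqrt w|^2\le C\one(|x|\ge2\varrho)$. The function $v=(w*\eta_r)^{1/2}$ satisfies $|\nabla v|^2\le|\nabla\sqrt w|^2*\eta_r$.

We use \eqref{eq:gs} with $F=v(x_j-Y)$ and $\lambda\to\infty$. Since $E(N-1,K)\ge E(N,K)$, the left side of \eqref{eq:gs} is at least the expectation of
$$
F^2\Bigl(\sum_{i\ne j}|x_i-x_j|^{-1}-V(x_j)\Bigr).
$$
In $\Psi_r$ the variable $Y$ has density $\eta_r$ and is independent of the relative coordinates. So in this expectation we may replace $F^2$ by $w(x_j)$, provided we use $\E'$. The same applies to the bound on $|\nabla v|^2$. Summing over $j$ gives
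\begin{equation}\label{eq:lieb}
\E'\sum_{i\ne j}\frac{w(x_j)}{|x_i-x_j|}\le\E'\sum_jw(x_j)V(x_j)+C\,\E'n_\varrho .
\end{equation}
We have
$$
w(x_j)V(x_j)\le c\sum_k\Bigl(1+\frac{r+d_p}{|x_j-y_k|}\Bigr).
$$
We use the Schwarz and Hardy inequalities, the bound $T\le CK^{7/3}$ and Proposition \ref{prop:conf}. They show that the event $\{d_p>r\}$ contributes at most $CK^{8/3-5}$ to the right side of \eqref{eq:lieb}, uniformly in $L$. Thus \eqref{eq:lieb} holds with $\E$ in place of $\E'$, up to an additive constant.

\textbf{Step 3: Distant electrons.} In the confined state consider a removal with $h=0$ on $B_\varrho$, $h=1$ outside $B_{2\varrho}$ and $|\nabla\vartheta|\le2$. Lemma \ref{lem:upper} on the unit sphere and the maximum principle give
$$
|z|\,\Phi_X(z)\le M:=C\bigl(1+\sqrt{\delta_X}\bigr)\qquad\text{for }|z|\ge1,
$$
with $C$ independent of $\varrho$. By \eqref{eq:rem} and \eqref{eq:inner}, $\E\delta_X\le C_\varrho+\|n_\varrho\|\|M\|/\varrho$. Therefore
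$$
\|M\|\le C_\varrho+C\|n_\varrho\|/\varrho .
$$
Next, we write $1=h(x_i)+(1-h(x_i))$ on the left side of \eqref{eq:lieb} and use \eqref{eq:tower} with $f=w$. This gives
$$
\E\sum_{i\ne j}\frac{w(x_j)h(x_i)}{|x_i-x_j|}\le\E[n_\varrho M]+C\,\E n_\varrho+C .
$$
By the triangle inequality, each pair of electrons in $\{3\varrho\le|x|\le L\}$ contributes at least $1$ to the left side. We let $L\to\infty$ and use \eqref{eq:inner} to obtain
$$
\|n_\varrho\|^2\le C_\varrho\bigl(1+\|n_\varrho\|\bigr)+\frac C\varrho\|n_\varrho\|^2 .
$$
For a large fixed $\varrho$ this implies $\|n_\varrho\|\le C$. Hence $N=\E\,n(B_\varrho)+\E\,n_\varrho\le Z+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bind}]
We return to the original units. Two systems $P=(N,K)$ and $P'=(N',K')$ at a large distance $L$ interact with energy approximately $B(P,P')/L$, where
$$
B(P,P')=aNN'+bKK'-c(NK'+KN')=QQ'-GMM'.
$$
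The hypothesis says that $B(P',P)\le0$ for every system $P'$. Since $c^2>ab$, it also implies $B(P,P)<0$.

Suppose that $P$ has no ground state. Its cluster decomposition $P=\sum_iP_i$ then has at least two terms. We claim that $B(P_i,P_j)\ge0$ for $i\ne j$. If not, cut off the ground states of $P_i$ and $P_j$ at radius $\eps L$, and place them in wave packets of width $\eps L$ at distance $L$. This costs $O((\eps L)^{-2})$, while the interaction energy is $(B(P_i,P_j)+O(\eps))/L$. For small $\eps$ and large $L$ we get $E(P_i+P_j)<E(P_i)+E(P_j)$. By \eqref{eq:sub}, this contradicts $E(P)=\sum_iE(P_i)$.

It follows that $B(P_i,P_i)\le B(P_i,P)\le0$, that is, $|Q_i|\le\sqrt G\,M_i$ for all $i$. Then $B(P_i,P_j)\le0$ for all $i,j$, so $B(P_i,P_j)=0$ for $i\ne j$. This forces $|Q_i|=\sqrt G\,M_i$ for all $i$. Hence $B(P,P)=0$, which is a contradiction.
\end{proof}

\end{document}
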